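\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\qr}{\mathbb{R}_\theta^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

\title[A short proof of spectral asymptotics for quantized derivatives]{A Short Proof of the Spectral Asymptotics for Quantized Derivatives on Quantum Euclidean Spaces}
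\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Euclidean space, quantized derivative, spectral asymptotics, Poisson semigroup}
\subjclass[2020]{47B10, 46L52, 58B34}

\begin{document}

\begin{abstract}
We give a short proof of Tian's asymptotic formula for the singular values of the quantized derivative of an element of the homogeneous Sobolev space $\dot W^1_d(\qr)$. We express the quantized derivative exactly through the Poisson semigroup. Both the weak Schatten bound and the asymptotics then follow from Hilbert--Schmidt computations. No Tauberian theorem, double operator integral or previously known Cwikel estimate is used. The proof covers every $d\geq2$ and every $\theta$, and it corrects the constant in the original statement for $d\geq4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In Connes' quantized calculus \cite{Connes1994}, a differential is a commutator, and its size is read from its singular values. These have been studied on spin manifolds \cite{Connes1988}, Euclidean spaces \cite{CST1994,LMSZ2017,FSZ2023}, quantum tori \cite{MSX2019,SXZ2023} and quantum Euclidean spaces \cite{MSX2020,MSX2023,Tian}. The aim of this paper is to derive their asymptotics in the last setting directly from the Plancherel theorem.

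Given a spectral triple with Dirac operator $\cD$, the \emph{quantized derivative} of an element $x$ is $\qd x=[\sgn(\cD),x]$. In dimension $d\geq2$ one expects its singular values $\mu(n,\qd x)$ to be $O(n^{-1/d})$, that is, $\qd x\in\cL_{d,\infty}$. For functions on $\R^d$ this happens exactly when the gradient lies in $L_d$; see Connes--Sullivan--Teleman \cite{CST1994} and Lord--McDonald--Sukochev--Zanin \cite{LMSZ2017}. Frank--Sukochev--Zanin \cite{FSZ2023} showed that $n^{1/d}\mu(n,\qd x)$ then converges, and they computed the limit.

We turn to the quantum setting; details are in Section \ref{sec-prelim}. Let $d\geq2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The unitaries
\begin{equation}\label{eq-U}
(U(v)\xi)(t)=e^{-\frac{\rm i}{2}\langle v,\theta t\rangle}\xi(t-v),\qquad v\in\R^d,\quad \xi\in L_2(\R^d),
\end{equation}
generate a von Neumann algebra $L_\infty(\qr)$ with a canonical trace $\tau_\theta$. Let $D_j$ be multiplication by $t_j$, let $D=(D_1,\dots,D_d)$, and put $\partial_jx=[D_j,x]$. The space $\dot W^1_d(\qr)$ consists of the distributions $x\in\cS'(\qr)$ with
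\[
\|x\|_{\dot W^1_d}:=\sum_{j=1}^d\|\partial_jx\|_{L_d(\qr)}<\infty .
\]
The Dirac operator is $\cD=\sum_j\gamma_j\otimes D_j$, where the $\gamma_j$ are self-adjoint matrices of size $2^{\lfloor d/2\rfloor}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$.

McDonald--Sukochev--Xiong \cite{MSX2020,MSX2023} proved that $\qd x\in\cL_{d,\infty}$ for $x\in\dot W^1_d(\qr)$ and computed the Dixmier traces of $|\qd x|^d$. Tian \cite{Tian} sharpened their trace formula to an asymptotic formula when $\det(\theta)\neq0$.

\subsection{Main results}
As in \cite{Tian}, define
\begin{equation}\label{eq-seminorm}
|||x|||_{\dot W^1_d}:=\Big(\int_{\Sph}(\tr\otimes\tau_\theta)\Big(\Big|\sum_{j=1}^d\gamma_j\otimes\Big(\partial_jx-s_j\sum_{k=1}^ds_k\partial_kx\Big)\Big|^d\Big)\,ds\Big)^{\frac1d},
\end{equation}
where $ds$ is the surface measure. The following is \cite[Theorem 1.1]{Tian}, without the hypothesis $\det(\theta)\ne0$ and with the constant corrected.

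\begin{thm}\label{main1}
Let $d\geq2$ and let $\theta$ be arbitrary. For every $x\in\dot W^1_d(\qr)$ we have $\qd x\in\cL_{d,\infty}$ and
\[
\lim_{n\to\infty}n^{\frac1d}\mu(n,\qd x)=\kappa_d\,|||x|||_{\dot W^1_d},\qquad \kappa_d=(2\pi)^{-1}d^{-\frac1d}.
\]
\end{thm}

\begin{remark}
The constant printed in the May 2025 version of \cite{Tian}, where $d$ is even, equals $\big(2^{d/2-1}\Gamma(d/2)\big)^{1/d}\kappa_d$. Our normalizations are the same, and the two constants agree only for $d=2$. The discrepancy arises in \cite[Theorem 5.9]{Tian}. The zeta function computed there contains the factor
\[
\frac{2^{d/2-1}\Gamma(d/2)}{(z-2)(z-4)\cdots(z-d)} .
\]
Its residue at $z=d$ is $1$, whereas the printed constant retains the numerator. The value $\kappa_d$ is also the one that appears in \cite{MXZ,PWZ}.
\end{remark}

The same proof gives the second main result of \cite{Tian}. Let $C_0(\qr)$ be the norm closure of the Schwartz space $\cS(\qr)$. Let $\Pi$ be the $C^*$-algebra generated by the elements $z\in C_0(\qr)+\C$ and the operators $g(D/|D|)$, $g\in C(\Sph)$. For $\det(\theta)\neq0$ there is a $*$-homomorphism $\sym:\Pi\to C(\Sph,C_0(\qr)+\C)$ that sends $z$ to the constant function $z$ and $g(D/|D|)$ to $g$; see \cite[Theorem 3.3]{MSZ2019}.

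\begin{thm}\label{main2}
Let $\det(\theta)\neq0$. If $T\in\Pi$ and $T=Tz$ for some $z\in\cS(\qr)$, then
\[
\lim_{n\to\infty}n^{\frac1d}\mu\big(n,T(1+|D|^2)^{-\frac12}\big)=\kappa_d\,\|\sym(T)\|_{L_d(\Sph;L_d(\qr))}.
\]
\end{thm}

Here non-degeneracy serves only to quote the existence of $\sym$.

Tian's proof follows the method of Sukochev--Xiong--Zanin \cite{SXZ2023}. It continues a zeta function $\Tr(A^zB^z)$ meromorphically and applies a noncommutative Wiener--Ikehara theorem. Checking the hypotheses of that theorem takes a scale of commutator estimates, square roots in $\cS(\qr)$, and a separate argument for $d=2$. General symbols are then reached by partitioning the sphere. The proof also imports Cwikel estimates from \cite{LSZ2020}. From \cite{MSX2020,MSX2023} it imports the leading term of $\qd x$, the bound for $\|\qd x\|_{d,\infty}$, and the density of $\cS(\qr)$ in $\dot W^1_d(\qr)$.

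The closest later work is by Pang--Wang--Zhang \cite{PWZ}. They extend the central step, the asymptotics for finite sums of elementary operators, to all $\theta$ and apply it to commutators with fractional Laplacians. They keep the Tauberian theorem, the Cwikel estimates and the density theorem. McDonald--Xiong--Zhang \cite{MXZ} obtain Weyl laws for operator-valued pseudo-differential operators through complex powers and zeta functions. Ponge \cite{Ponge} simplifies the abstract theory for spectral triples with compact resolvent, a property that $\cD$ lacks.

Our proof uses none of these results. It has three steps.
\begin{enumerate}[(1)]
\item Put $W(y)=\int_0^\infty e^{-r|D|}\,y\,e^{-r|D|}\,dr$ and $F=\sgn(\cD)$. Then
\[
\qd x=W([\cD,x])-F\,W([\cD,x])\,F,
\]
with no remainder. From this point on, the $\partial_jx$ may be treated as arbitrary elements of $L_d(\qr)$, so no approximation in a Sobolev space is needed.
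\item The map $W$ preserves positivity. This yields $\|W(y)\|_{d,\infty}\lesssim\|y\|_d$ in a few lines.
\item To count singular values larger than $1/\lambda$, we cut the integral at $r=\varepsilon/\lambda$ and $r=1/(\varepsilon\lambda)$. The first part is small in operator norm and the last part is small in trace norm. The moments of the middle part can be computed.
\end{enumerate}

Each step has a classical source. The integral $W$ is the standard solution of a Sylvester equation \cite{BR1997}, and step (1) is an explicit substitute for the double operator integral factorization of \cite{LMSZ2017,MSX2020}. Step (2) is an estimate of Cwikel type \cite{Cwikel}. We prove it by a dual form of Rumin's frequency splitting \cite{Rumin}, which Frank \cite{Frank2014} used to reprove Cwikel's theorem. Step (3) combines the moment method for Szeg\H{o} limit theorems \cite{GS1958,Arveson,BO2005} with the perturbation arguments of Birman--Solomyak \cite{BS1987}. Our contribution is the observation that the single formula (1) lets these elementary tools prove the whole theorem.

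Section \ref{sec-prelim} contains the background. Steps (1) and (2) are carried out in Section \ref{sec-commutator}, and the moments are computed in Section \ref{sec-special}. Section \ref{sec-general} completes step (3) and proves Theorems \ref{main1} and \ref{main2}.

\smallskip
\noindent\textbf{Notation.} We work on $H=\C^m\otimes L_2(\R^d)$. Here $m\geq1$ is arbitrary, except that $m=2^{\lfloor d/2\rfloor}$ whenever $\cD$ appears. Matrices and operators on $L_2(\R^d)$ act on their own tensor factor, and we omit $\otimes 1$ and $1\otimes$. For $g:\R^d\to M_m(\C)$, the operator $g(D)$ is multiplication by $g$, and $\|g\|_2^2=\int\tr(g^*g)$. Constants implied by $\lesssim$ depend only on $d$ and $m$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Singular values and a limit lemma}
For a compact operator $T$ and $\alpha>0$, let $N(\alpha,T)=\Tr\chi_{(\alpha,\infty)}(|T|)$ be the number of singular values larger than $\alpha$. We use the same notation in other von Neumann algebras with a trace. We need the Ky Fan and Chebyshev inequalities (see \cite[Chapter 11]{BS1987}),
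\begin{equation}\label{eq-KF}
N(\alpha+\beta,S+T)\leq N(\alpha,S)+N(\beta,T),\qquad N(\alpha,T)\leq\alpha^{-p}\|T\|_p^p ,
\end{equation}
where $\|\cdot\|_p$ is the Schatten norm. The ideal $\cL_{d,\infty}$ is complete for the quasi-norm given by $\|T\|_{d,\infty}^d=\sup_{\alpha>0}\alpha^dN(\alpha,T)$, which dominates the operator norm $\|T\|_\infty$. Finally,
\begin{equation}\label{eq-invert}
\lim_{n\to\infty}n^{\frac1d}\mu(n,T)=c\quad\Longleftrightarrow\quad\lim_{\alpha\to0}\alpha^dN(\alpha,T)=c^d .
\end{equation}
The next lemma is due to Birman and Solomyak.

\begin{lem}\label{lem-limit}
Let $T_k\to T$ in $\cL_{d,\infty}$. If $\lim_nn^{1/d}\mu(n,T_k)=c_k$ and $c_k\to c$, then $\lim_nn^{1/d}\mu(n,T)=c$.
\end{lem}

\begin{proof}
For $0<\delta<1$, \eqref{eq-KF} gives
\[
N((1+\delta)\alpha,T_k)-N(\delta\alpha,T-T_k)\leq N(\alpha,T)\leq N((1-\delta)\alpha,T_k)+N(\delta\alpha,T-T_k).
\]
Multiply by $\alpha^d$ and use $\alpha^dN(\delta\alpha,T-T_k)\leq\delta^{-d}\|T-T_k\|_{d,\infty}^d$. Let $\alpha\to0$, then $k\to\infty$, then $\delta\to0$.
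\end{proof}

\subsection{Quantum Euclidean space: algebra}
Put $U(f)=\int f(v)U(v)\,dv$ for $f\in\cS(\R^d)$. These operators form the Schwartz space $\cS(\qr)$, which carries the topology of $\cS(\R^d)$. We use only the following basic facts; see \cite[Chapter 1]{GJP2021} and \cite[Section 2]{MSX2020}.
\begin{enumerate}[(a)]
\item $\tau_\theta$ is a normal semifinite faithful trace, and $\tau_\theta(U(f))=(2\pi)^df(0)$.
\item $\cS(\qr)$ embeds continuously in $L_p(\qr)$ for $1\leq p\leq\infty$, and it is weak$^*$ dense in $L_\infty(\qr)$.
\item (Plancherel) $(2\pi)^{-d/2}U$ extends to a unitary from $L_2(\R^d)$ onto $L_2(\qr)$.
\end{enumerate}
For $y\in L_p(\qr)$, the symbol $\|y\|_p$ denotes the norm defined by $\tau_\theta$. We set $\cI=(L_1\cap L_\infty)(\qr)$. As for any semifinite trace, $\cI$ is dense in $L_d(\qr)$.

For $\xi,\eta\in\cS(\R^d)$, the function $v\mapsto\langle U(-v)\xi,\eta\rangle$ is a Schwartz function that depends continuously on $(\xi,\eta)$. Put
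\[
\omega_{\xi,\eta}=(2\pi)^{-d}\int_{\R^d}\langle U(-v)\xi,\eta\rangle\,U(v)\,dv\in\cS(\qr).
\]
By (c), $\tau_\theta(U(f)\omega_{\xi,\eta})=\int f(v)\langle U(v)\xi,\eta\rangle\,dv$ for $f\in L_2(\R^d)$. Taking $f\in\cS(\R^d)$ and using (b), we get
\begin{equation}\label{eq-omega}
\tau_\theta(y\,\omega_{\xi,\eta})=\langle y\xi,\eta\rangle,\qquad y\in L_\infty(\qr).
\end{equation}
These two identities show that $y=U(f)\in(L_2\cap L_\infty)(\qr)$ is the integral operator with kernel $e^{-\frac{\rm i}2\langle t,\theta u\rangle}f(t-u)$.

\begin{lem}\label{lem-HS}
Let $y\in(L_2\cap L_\infty)(\qr)$ and $g\in(L_2\cap L_\infty)(\R^d;M_m(\C))$. Then
\begin{enumerate}[\rm (i)]
\item $\|y\,g(D)\|_2=(2\pi)^{-d/2}\|y\|_2\|g\|_2$;
\item $\|[g(D/\lambda),y]\|_2=o(\lambda^{d/2})$ as $\lambda\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=U(f)$ and integrate the squared modulus of the kernel. This gives $\|y\,g(D)\|_2=\|f\|_2\|g\|_2$, which is the well-known identity (i). It also gives
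\[
\lambda^{-d}\|[g(D/\lambda),y]\|_2^2=\int_{\R^d}|f(v)|^2\,\|g(\cdot+v/\lambda)-g\|_2^2\,dv .
\]
Translations are continuous in $L_2$, so (ii) follows by dominated convergence.
\end{proof}

\subsection{Quantum Euclidean space: calculus}
The space $\cS'(\qr)$ is the dual of $\cS(\qr)$. It contains $L_p(\qr)$ through the pairing $(y,\omega)=\tau_\theta(y\omega)$. Derivatives are given by $\partial_jU(f)=U(v_jf)$ and $(\partial_jx,\omega)=-(x,\partial_j\omega)$. In accordance with \eqref{eq-omega}, we put
\[
\langle x\xi,\eta\rangle:=(x,\omega_{\xi,\eta}),\qquad x\in\cS'(\qr),
\]
summing over components when $\xi$ and $\eta$ are $\C^m$-valued.

Let $\cE=C_c^\infty(\R^d\setminus\{0\};\C^m)$, a dense subspace of $H$. By a \emph{form} $X$ we mean a sesquilinear form $\langle X\xi,\eta\rangle$ on $\cE$ that is jointly continuous, in the $C^\infty$ topology, on functions supported in any fixed compact set. Bounded operators and elements of $\cS'(\qr)$ define forms. If $b$ and $c$ are matrix functions that are smooth away from $0$, then $b(D)Xc(D)$ denotes the form $\langle Xc(D)\xi,b(D)^*\eta\rangle$.

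Since $[D_j,U(-v)]=-v_jU(-v)$, we have $\omega_{\xi,D_j\eta}-\omega_{D_j\xi,\eta}=-\partial_j\omega_{\xi,\eta}$. Hence, as forms,
\begin{equation}\label{eq-der}
D_jx-xD_j=\partial_jx,\qquad x\in\cS'(\qr).
\end{equation}

\begin{defi}\label{def-qd}
Let $F=\sgn(\cD)=h(D)$, where $h(t)=\sum_j\gamma_jt_j/|t|$. For $x\in\cS'(\qr)$, the quantized derivative $\qd x$ is the form $Fx-xF$. If this form is bounded, we identify it with an operator on $H$.
\end{defi}

For bounded $x$ this is the usual commutator. For $x\in\dot W^1_d(\qr)$, the operator used in \cite{Tian} is the limit of $\qd x_k$, where $x_k\in\cS(\qr)$ and $\|x-x_k\|_{\dot W^1_d}\to0$. The estimate in Theorem \ref{thm-formula} below shows that this is the same operator.

\section{Commutator estimates}\label{sec-commutator}

Let $P_r=e^{-r|D|}$ be the Poisson semigroup. For $y\in\cI$ and $r>0$ we have
\begin{equation}\label{eq-two}
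\|P_ryP_r\|_\infty\leq\|y\|_\infty,\qquad\|P_ryP_r\|_1\lesssim r^{-d}\|y\|_1 .
\end{equation}
To get the second bound, use the polar decomposition to write $y=y_1^*y_2$ with $y_1,y_2$ bounded and $\|y_1\|_2^2=\|y_2\|_2^2=\|y\|_1$. Then apply Lemma \ref{lem-HS}(i) to $y_1P_r$ and $y_2P_r$. Since $d\geq2$, the integral
\[
W(y):=\int_0^\infty P_r\,y\,P_r\,dr,\qquad y\in\cI,
\]
converges absolutely in operator norm, and $W(y)$ is compact. In this section we prove the following theorem. Its final estimate is due to \cite{MSX2020,MSX2023}.

\begin{thm}\label{thm-formula}
The map $W$ extends to a bounded linear map from $L_d(\qr)$ to $\cL_{d,\infty}$. For every $x\in\dot W^1_d(\qr)$,
\begin{equation}\label{eq-formula}
\qd x=\sum_{k=1}^d\big(\gamma_kW(\partial_kx)-F\gamma_kW(\partial_kx)F\big).
\end{equation}
In particular, $\|\qd x\|_{d,\infty}\lesssim\|x\|_{\dot W^1_d}$.
\end{thm}

\begin{lem}\label{lem-weak}
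For $y\in\cI$ we have $\|W(y)\|_{d,\infty}\lesssim\|y\|_d$.
\end{lem}

\begin{proof}
Splitting $y$ into four positive parts, we may assume that $y\geq0$. Then $W(y)\geq0$, and $y=\int_0^\infty p_u\,du$ with $p_u=\chi_{(u,\infty)}(y)$. Fix $\lambda>0$ and put $Q_u=\chi_{[0,\lambda u]}(|D|)$. For a unit vector $\xi\in H$,
\begin{align*}
\langle W(y)\xi,\xi\rangle&=\int_0^\infty\!\!\int_0^\infty\|p_uP_r\xi\|^2\,dr\,du\\
&\leq2\int_0^\infty\!\!\int_0^\infty\|p_uP_rQ_u\xi\|^2\,dr\,du+2\int_0^\infty\!\!\int_0^\infty\|P_r(1-Q_u)\xi\|^2\,dr\,du .
\end{align*}
The last term equals $2\int|\xi(t)|^2\cdot\frac1{2|t|}\cdot\frac{|t|}\lambda\,dt=\frac1\lambda$. Now sum over an orthonormal basis of the spectral subspace of $W(y)$ for $(2/\lambda,\infty)$. By Lemma \ref{lem-HS}(i),
\begin{align*}
\frac1\lambda N\Big(\frac2\lambda,W(y)\Big)&\leq2\int_0^\infty\!\!\int_0^\infty\|p_uP_rQ_u\|_2^2\,dr\,du
=\frac m{(2\pi)^d}\int_0^\infty\tau_\theta(p_u)\int_{|t|\leq\lambda u}\frac{dt}{|t|}\,du\\
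&\lesssim\lambda^{d-1}\int_0^\infty\tau_\theta(p_u)\,u^{d-1}\,du=\frac{\lambda^{d-1}}d\,\|y\|_d^d .
\end{align*}
Thus $N(2/\lambda,W(y))\lesssim\lambda^d\|y\|_d^d$ for all $\lambda>0$.
\end{proof}

From now on, $W$ denotes the continuous extension to $L_d(\qr)$.

\begin{lem}\label{lem-sylv}
The map $X\mapsto|D|X+X|D|$ is injective on forms. It sends $W(y)$ to $y$ for every $y\in L_d(\qr)$.
\end{lem}

\begin{proof}
Let $X$ be a form and let $\xi,\eta\in\cE$. Their supports avoid the origin, so $\langle XP_r\xi,P_r\eta\rangle\to0$ as $r\to\infty$. Differentiating in $r$ and integrating back gives
\[
\langle X\xi,\eta\rangle=\int_0^\infty\big\langle(|D|X+X|D|)P_r\xi,P_r\eta\big\rangle\,dr .
\]
This proves injectivity. For $X=y\in\cI$, the same identity reads $y=|D|W(y)+W(y)|D|$. When tested on $\xi$ and $\eta$, both sides are continuous in $y\in L_d(\qr)$, by (b) and Lemma \ref{lem-weak}. So the identity holds on all of $L_d(\qr)$.
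\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Only \eqref{eq-formula} remains to be proved. We have $|D|F=F|D|=\cD$ and $\cD F=F\cD=|D|$. Therefore, by \eqref{eq-der},
\begin{align*}
|D|(\qd x)+(\qd x)|D|&=(\cD x-x\cD)-F(\cD x-x\cD)F\\
&=\sum_{k=1}^d\big(\gamma_k\,\partial_kx-F\gamma_k(\partial_kx)F\big).
\end{align*}
The operators $\gamma_k$ and $F$ commute with $|D|$. By Lemma \ref{lem-sylv}, the right-hand side of \eqref{eq-formula} solves the same equation, and the solution is unique.
\end{proof}

\section{Spectral asymptotics: bounded symbols}\label{sec-special}

By a \emph{symbol} we mean a finite sum $\sigma(t)=\sum_jg_j(t)\otimes y_j$ with $g_j$ and $y_j$ as in Lemma \ref{lem-HS}. Symbols form a $*$-subalgebra of $L_\infty(\R^d)\bar\otimes M_m(\C)\bar\otimes L_\infty(\qr)$. We give the latter algebra the trace
\[
\nu(\sigma)=(2\pi)^{-d}\int_{\R^d}(\tr\otimes\tau_\theta)(\sigma(t))\,dt ,
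\]
so that $N(\alpha,\sigma)=\nu(\chi_{(\alpha,\infty)}(|\sigma|))$. For $\lambda>0$ put
\[
\Op_\lambda(\sigma)=\sum_jy_j\,g_j(D/\lambda).
\]
These operators are bounded uniformly in $\lambda$. Polarizing Lemma \ref{lem-HS}(i) in $y$ and in $g$, we obtain for any symbols $\sigma,\rho$
\begin{equation}\label{eq-iso}
\Tr\big(\Op_\lambda(\sigma)^*\Op_\lambda(\rho)\big)=\lambda^d\,\nu(\sigma^*\rho).
\end{equation}
The goal of this section is a limit theorem of Szeg\H{o} type.

\begin{thm}\label{thm-szego}
For every symbol $\sigma$ and all $0<\delta<\alpha$, we have, as $\lambda\to\infty$,
\[
N(\alpha+\delta,\sigma)-o(1)\leq\lambda^{-d}N(\alpha,\Op_\lambda(\sigma))\leq N(\alpha-\delta,\sigma)+o(1).
\]
\end{thm}

Write $S_\lambda\equiv S'_\lambda$ if $\|S_\lambda-S'_\lambda\|_2=o(\lambda^{d/2})$. This relation is preserved by adjoints and by multiplication with uniformly bounded families. Lemma \ref{lem-HS}(ii) says that $g(D/\lambda)y\equiv y\,g(D/\lambda)$. Hence
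\begin{equation}\label{eq-calc}
\Op_\lambda(\sigma)^*\equiv\Op_\lambda(\sigma^*),\qquad\Op_\lambda(\sigma)\Op_\lambda(\rho)\equiv\Op_\lambda(\sigma\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-szego}]
Put $S_\lambda=\Op_\lambda(\sigma)$, and let $M$ be a bound for $\|\sigma\|_\infty$ and all $\|S_\lambda\|_\infty$. For a polynomial $p$, \eqref{eq-calc} gives $S_\lambda\,p(S_\lambda^*S_\lambda)\equiv\Op_\lambda(\sigma\,p(\sigma^*\sigma))$. Take the Hilbert--Schmidt inner product of both sides with $S_\lambda$. Since $\|S_\lambda\|_2^2=\lambda^d\nu(|\sigma|^2)$, the Cauchy--Schwarz inequality and \eqref{eq-iso} yield
\[
\lambda^{-d}\Tr\big(|S_\lambda|^2p(|S_\lambda|^2)\big)\longrightarrow\nu\big(|\sigma|^2p(|\sigma|^2)\big).
\]
Both sides are bounded in modulus by $\nu(|\sigma|^2)\sup_{[0,M^2]}|p|$. By the Weierstrass theorem, the convergence therefore holds for every continuous $p$. In particular,
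\[
\lambda^{-d}\Tr\varphi(|S_\lambda|)\longrightarrow\nu(\varphi(|\sigma|))
\]
for every continuous $\varphi$ that vanishes near $0$. For the lower bound, choose $\varphi$ between $\chi_{(\alpha+\delta,\infty)}$ and $\chi_{(\alpha,\infty)}$. For the upper bound, choose it between $\chi_{(\alpha,\infty)}$ and $\chi_{(\alpha-\delta,\infty)}$.
\end{proof}

We also need to multiply $\Op_\lambda(\sigma)$ by fixed operators such as $F$.

\begin{defi}
A \emph{monomial} is an operator $A$ given as a finite product of factors of two kinds:
\begin{enumerate}[(i)]
\item elements $z\in L_\infty(\qr)$;
\item operators $b(D)$, where $b:\R^d\to M_m(\C)$ is bounded and Borel, and $b^\infty(t):=\lim_{\lambda\to\infty}b(\lambda t)$ exists for all $t\neq0$.
\end{enumerate}
Replacing each factor $b(D)$ by $b^\infty(t)$ defines $A^\infty(t)\in M_m(\C)\otimes L_\infty(\qr)$. The function $A^\infty$ is bounded and homogeneous of degree $0$.
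\end{defi}

\begin{lem}\label{lem-module}
For monomials $A,B$ and a symbol $\sigma$, we have $A\Op_\lambda(\sigma)B\equiv\Op_\lambda(A^\infty\sigma B^\infty)$.
\end{lem}

\begin{proof}
It suffices to treat one factor at a time. We have $z\Op_\lambda(\sigma)=\Op_\lambda(z\sigma)$. By \eqref{eq-iso} and dominated convergence,
\[
\Op_\lambda(\sigma)\,b(D)=\Op_\lambda\big(\sigma\,b(\lambda\,\cdot)\big)\equiv\Op_\lambda(\sigma b^\infty).
\]
Multiplication from the opposite sides follows by taking adjoints and using \eqref{eq-calc}.
\end{proof}

\section{Spectral asymptotics: the general case}\label{sec-general}

Both main results are consequences of the next theorem.

\begin{thm}\label{thm-key}
For $1\leq j\leq J$, let $y_j\in L_d(\qr)$ and let $A_j,B_j$ be monomials. Put
\[
T=\sum_{j=1}^JA_jW(y_j)B_j,\qquad a=\frac12\sum_{j=1}^JA_j^\infty y_jB_j^\infty .
\]
Then $\lim_nn^{1/d}\mu(n,T)=\kappa_d\|a\|_d$, where $\|a\|_d^d=\int_{\Sph}(\tr\otimes\tau_\theta)(|a(s)|^d)\,ds$.
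\end{thm}

\begin{proof}
Both $T\in\cL_{d,\infty}$ and $\|a\|_d$ depend continuously on the $y_j\in L_d(\qr)$. By Lemma \ref{lem-limit}, we may assume that all $y_j$ lie in $\cI$.

Fix $0<\varepsilon<1$ and put $g_\varepsilon(t)=\int_\varepsilon^{1/\varepsilon}e^{-2r|t|}\,dr$. This function is bounded and square integrable, and $2g_\varepsilon(t)$ increases to $1/|t|$ as $\varepsilon\downarrow0$. For $y\in\cI$, a change of variable gives
\[
\lambda W(y)=\Big(\int_0^\varepsilon+\int_\varepsilon^{1/\varepsilon}+\int_{1/\varepsilon}^\infty\Big)P_{r/\lambda}\,y\,P_{r/\lambda}\,dr .
\]
By \eqref{eq-two}, the first integral has operator norm at most $\varepsilon\|y\|_\infty$. The third has trace norm $\lesssim\varepsilon^{d-1}\lambda^d\|y\|_1\leq\varepsilon\lambda^d\|y\|_1$. The second differs from $y\,g_\varepsilon(D/\lambda)$, in Hilbert--Schmidt norm, by at most
\[
\int_\varepsilon^{1/\varepsilon}\|[P_{r/\lambda},y]\|_2\,dr=o(\lambda^{d/2}).
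\]
Here we used Lemma \ref{lem-HS}(ii) with $g(t)=e^{-|t|}$ and with $\lambda/r\in[\varepsilon\lambda,\lambda/\varepsilon]$ in place of $\lambda$.

Apply this to each $y_j$ and use Lemma \ref{lem-module}. For the symbol $\sigma_\varepsilon=2g_\varepsilon a$ we obtain
\begin{gather*}
\lambda T=\Op_\lambda(\sigma_\varepsilon)+E_1+E_2+E_3,\\
\|E_1\|_\infty\leq C\varepsilon,\qquad\|E_2\|_2^2=o(\lambda^d),\qquad\|E_3\|_1\leq C\varepsilon\lambda^d,
\end{gather*}
where $C$ is independent of $\varepsilon$ and $\lambda$. Let $0<\delta<\frac14$ and suppose that $C\varepsilon\leq\delta$. By \eqref{eq-KF},
\[
\lambda^{-d}N(3\delta,E_1+E_2+E_3)\leq C\varepsilon/\delta+o(1).
\]
Now use \eqref{eq-KF} again, together with Theorem \ref{thm-szego} for $\alpha=1\pm3\delta$. As $\lambda\to\infty$, we get
\begin{equation}\label{eq-sandwich}
N(1+4\delta,\sigma_\varepsilon)-\frac{C\varepsilon}\delta-o(1)\leq\lambda^{-d}N(1,\lambda T)\leq N(1-4\delta,\sigma_\varepsilon)+\frac{C\varepsilon}\delta+o(1).
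\end{equation}
For $\alpha>0$, monotone convergence and polar coordinates give
\[
\lim_{\varepsilon\to0}N(\alpha,\sigma_\varepsilon)=(2\pi)^{-d}\int_{\Sph}\int_0^\infty N(\alpha u,a(s))\,u^{d-1}\,du\,ds=\frac{\|a\|_d^d}{d\,(2\pi\alpha)^d},
\]
where $N(\cdot,a(s))$ refers to the trace $\tr\otimes\tau_\theta$. In \eqref{eq-sandwich}, let $\lambda\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. We find $\lambda^{-d}N(1/\lambda,T)\to\kappa_d^d\|a\|_d^d$, and \eqref{eq-invert} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By \eqref{eq-formula}, Theorem \ref{thm-key} applies to $T=\qd x$, with $F^\infty=h$. For $s\in\Sph$ we have $h(s)^2=1$ and $h(s)\gamma_k+\gamma_kh(s)=2s_k$. Hence
\begin{align*}
a(s)&=\frac12\sum_{k=1}^d\big(\gamma_k-h(s)\gamma_kh(s)\big)\otimes\partial_kx=\sum_{k=1}^d\big(\gamma_k-s_kh(s)\big)\otimes\partial_kx\\
&=\sum_{j=1}^d\gamma_j\otimes\Big(\partial_jx-s_j\sum_{k=1}^ds_k\partial_kx\Big).
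\end{align*}
By \eqref{eq-seminorm}, $\|a\|_d=|||x|||_{\dot W^1_d}$. \qed

\subsection{Proof of Theorem \ref{main2}}
Take $m=1$, and put $G=(1+|D|^2)^{-1/2}$ and $R_j=D_j/|D|$. By Lemma \ref{lem-sylv} and \eqref{eq-der}, we have the identities of forms
\[
z=|D|W(z)+W(z)|D|,\qquad D_jW(z)-W(z)D_j=W(\partial_jz).
\]
Since $|D|=\sum_jR_jD_j$, it follows that
\[
zG=\sum_{j=1}^d\Big(R_jW(z)\,(D_jG)+R_jW(\partial_jz)\,G\Big)+W(z)\,(|D|G).
\]
On the sphere, $R_j^\infty=(D_jG)^\infty=s_j$, $G^\infty=0$ and $(|D|G)^\infty=1$. So $zG$ is an operator of the kind treated in Theorem \ref{thm-key}, with $a=z$. In particular, $zG\in\cL_{d,\infty}$.

Choose polynomials $T_k$ in the generators of $\Pi$ with $\|T_k-T\|_\infty\to0$. Each $T_k$ is a finite sum of monomials, so Theorem \ref{thm-key} applies to $T_kzG$, with $a=\sym(T_k)z$. As $k\to\infty$, we have $T_kzG\to TzG=TG$ in $\cL_{d,\infty}$. We also have $\sym(T_k)z\to\sym(T)z=\sym(T)$ in $L_d(\Sph;L_d(\qr))$. Lemma \ref{lem-limit} gives the result. \qed

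\end{document}
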